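\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\St{St}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ad{Ad}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\oK}{\overline K}
\newcommand{\oSt}{\overline{\St}}
\newcommand{\op}[2]{\mathopen]#1,#2\mathclose[}

\title{A presentation of relative Steinberg groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the relative Steinberg group of any full crossed module of groups with commutator relations is presented by the elementary conjugates \(z_\alpha(a,p)\) and explicit relations of rank at most \(2\). This covers all root graded groups and all isotropic reductive groups of rank at least \(3\), and odd unitary groups of rank at least \(4\) with non-strong hyperbolic families. Both bounds are sharp. For a Chevalley group of rank \(2\) and a domain \(A\), the presentation holds for the ideal \(tA[t]\) of \(A[t]\) if and only if \(A\) is local.
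\end{abstract}

\section{Introduction}

For an ideal \(I\) of a ring \(R\), F.~Keune and J.-L.~Loday \cite{Keune, Loday} obtained the relative Steinberg group \(\St(R,I)\) from the kernel of \(\St(I \rtimes R) \to \St(R)\) by forcing it to be a crossed module over \(\St(R)\). Their definition makes sense for unstable Steinberg groups of every type, but it describes the result only as a group with operators. The natural generators for a presentation as an abstract group are the elementary conjugates \(z_\alpha(a,p) = \up{x_{-\alpha}(p)}{x_\alpha(a)}\).

S.~Sinchuk \cite{Sinchuk} reduced the relations between these elements in the simply laced case to subsystems of type \(\mathsf A_3\). Then E.~Voronetsky showed that explicit relations of rank \(2\) suffice for
\begin{itemize}
\item linear groups and simply laced Chevalley groups of rank at least \(3\) \cite{RelLin},
\item odd unitary groups with a strong orthogonal hyperbolic family of rank at least \(3\), and doubly laced Chevalley groups of rank at least \(3\) \cite{RelUnit}.
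\end{itemize}
These results are collected in \cite[lemma 1]{Cosheaves} and applied there to Steinberg pro-groups. Their proofs rest on calculations specific to each type. Root elimination is also known for the co-local Steinberg groups of isotropic reductive groups \cite{LocIso}. As far as we know, however, the relative presentation has not been extended to non-split exceptional groups, and the case of rank \(2\) has remained undecided.

In this paper we prove the presentation for groups with commutator relations indexed by an arbitrary finite symmetric set of rays (theorem \ref{main}). No Weyl group, coordinate ring or nilpotency of root subgroups is needed. The only hypothesis is \textit{fullness}: each root subgroup is generated by components of commutators which avoid any prescribed plane. By theorem \ref{examples} the result applies to
\begin{itemize}
\item root graded groups of rank at least \(3\), including the types \(\mathsf H_3\) and \(\mathsf H_4\),
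\item reductive group schemes of isotropic rank at least \(3\) over commutative rings, including all exceptional ones,
\item odd unitary groups with a hyperbolic family which is strong of rank at least \(3\) (this recovers \cite[theorem 2]{RelUnit}), or not necessarily strong of rank at least \(4\).
\end{itemize}
We also show that these bounds cannot be lowered. By theorem \ref{rank2}, for each of the types \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\) the presentation
\begin{itemize}
\item holds if \(R\) is local or \(R = A \oplus I\) for a local subring \(A\),
\item fails for \(R = A[t]\), \(I = tA[t]\) whenever \(A\) is a non-local domain.
\end{itemize}
It follows that it also fails for non-strong hyperbolic families of rank \(3\). We do not classify all pairs \((R,I)\) for which it holds in rank \(2\).

The conjugacy calculus and the plan of making a root subgroup act by eliminating its root come from \cite{RelLin, RelUnit}. Proposition \ref{planar} and lemma \ref{surj} in sections 3 and 4 are abstract versions of \cite[propositions 1 and 2]{RelUnit}. The new step is in section 5. We do not prove that root elimination is an isomorphism. We show only that its kernel is fixed by the eliminated root subgroups, by writing their elements through commutators in a transversal plane. Section 6 deduces the presentation, and section 7 checks fullness in the examples. The counterexample in section 8 uses C.~Soul\'e's fundamental domain \cite{Soule}, in the spirit of the negative results of H.~Behr \cite{Behr} and M.~Wendt \cite{Wendt} on groups of rank \(2\).

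\section{Relative Steinberg groups}

We write \(\up gh = ghg^{-1}\) and \([g,h] = ghg^{-1}h^{-1}\). Let \(V\) be a finite dimensional real vector space and \(\Phi = -\Phi\) be a finite set of open rays from the origin, called \textit{roots}. A root system gives such a set; in type \(\mathsf{BC}_\ell\) the roots \(\alpha\) and \(2\alpha\) give the same ray. Lines and planes are always vector subspaces.

If \(X \subseteq \Phi\) lies in an open half-space, then \(\langle X \rangle\) is the set of roots in the convex cone generated by \(X\). Sets of this form, including \(\varnothing\), are called \textit{convex}. For linearly independent roots, \(\op\alpha\beta\) is \(\langle \alpha, \beta \rangle\) without \(\alpha\) and \(\beta\). A root \(\alpha\) of a convex set \(\Sigma\) is \textit{extreme} if it is an extreme ray of the cone; then \(\Sigma \setminus \alpha\) is convex. If \(\Sigma\) is convex and \(-\beta \notin \Sigma\), then \(\Sigma \cup \{\beta\}\) lies in an open half-space.

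Let \((R_\alpha)_{\alpha \in \Phi}\) be subgroups of some group. For a set of roots or a subspace \(X\), let \(R_X\) be generated by the \(R_\alpha\) with \(\alpha\) in \(X\). The family has \textit{commutator relations} (cf.\ \cite{LoosNeher}) if
\begin{itemize}
\item[(C1)] \([R_\alpha, R_\beta] \leq R_{\op\alpha\beta}\) for linearly independent \(\alpha\), \(\beta\);
\item[(C2)] \(R_\alpha \cap R_{\Sigma \setminus \alpha} = 1\) for every extreme root \(\alpha\) of a convex set \(\Sigma\).
\end{itemize}
Then \(R_\Sigma = R_{\Sigma \setminus \alpha} \rtimes R_\alpha\). By induction, an element of \(R_{\langle \alpha, \beta \rangle}\) is uniquely a product of root elements in the angular order. Also by induction, \(R_\Sigma\) is presented by the groups \(R_\alpha\), \(\alpha \in \Sigma\), and the relations expressing commutators as such products. This presentation shows that \(R_\Sigma = R_{\Sigma \setminus F} \rtimes R_F\) if \(F\) is the set of roots in a face of the cone. The \textit{Steinberg group} \(\St(R)\) is given by the same presentation with all roots. It contains each \(R_\Sigma\) with \(\Sigma\) convex, and it has a canonical homomorphism \(\st\) to the ambient group.

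A \textit{graded crossed module} is a crossed module of groups \(\delta \colon N \to P\) with subgroups \(N_\alpha \leq N\) and \(P_\alpha \leq P\) such that \(P_\alpha\) normalizes \(N_\alpha\), \(\delta(N_\alpha) \leq P_\alpha\), and the subgroups \(Q_\alpha = N_\alpha \rtimes P_\alpha\) of \(Q = N \rtimes P\) have commutator relations. Induction gives \(N \cap Q_\Sigma = N_\Sigma\) and \(Q_\Sigma = N_\Sigma \rtimes P_\Sigma\) for convex \(\Sigma\). The homomorphisms \(p_1(np) = \delta(n)p\) and \(p_2(np) = p\) induce \(p_{i*} \colon \St(Q) \to \St(P)\). We put
\[K = \Ker(p_{2*}), \qquad \St(P,N) = K / [\Ker(p_{1*}), K].\]
The latter is the \textit{relative Steinberg group}. Note that \(K\) does not depend on \(\delta\).

Let \(\alpha \in \op\lambda\mu\), \(q \in P_\lambda\), and \(b' \in Q_\mu\). There is a unique factorization
\begin{equation}\label{component}
\up q{b'} = m_1\, b\, m_2, \qquad m_1 \in Q_{\langle \lambda, \alpha \rangle \setminus \alpha},\quad b \in Q_\alpha,\quad m_2 \in Q_{\langle \alpha, \mu \rangle \setminus \alpha}.
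\end{equation}
If \(b'\) lies in \(N\) or in \(P\), then so do the three factors. We call \(b\) a \textit{component}. For a subspace \(W\), we say that \(N\) is \(W\)-\textit{full} if for every root \(\alpha\) in \(W\) the group \(N_\alpha\) is generated by the components with \(b' \in N_\mu\) and with \(\lambda\), \(\mu\) outside \(W\). The same definition applies to \(P\). The graded crossed module is \textit{full} if \(\dim V \geq 3\) and both \(N\) and \(P\) are \(W\)-full for every plane \(W\). In this case they are also \(L\)-full for every line \(L\).

\section{Conjugacy calculus}

Let \(\Sigma\) be convex. The subgroups \(Q_\alpha\) for \(\alpha \in \Sigma\) and \(N_\alpha\) for \(\alpha \notin \Sigma\) have commutator relations. Their Steinberg group is \(E_\Sigma = K_\Sigma \rtimes P_\Sigma\), where \(K_\Sigma = \st^{-1}(N)\). For every convex \(\Delta\) the group \(N_\Delta P_{\Delta \cap \Sigma}\) is a subgroup of \(E_\Sigma\). Thus \textit{a calculation in \(E_\Sigma\) confined to a convex set of roots may be performed in \(Q\)}. We use this constantly.

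For \(u \in Q_\Sigma\) and \(n \in N_\Delta\), let \(\up u{\{n\}} = unu^{-1} \in K_\Sigma\) and \(\{n\} = \up 1{\{n\}}\). Without braces, \(\up un\) is the conjugate in \(Q\). The group \(E_\Sigma\) is the quotient of \(\St(N) * P_\Sigma\) by the conjugation relations between root elements with non-opposite roots. Hence \(K_\Sigma\) is generated by the \(\up u{\{a\}}\) with \(u \in P_\Sigma\), \(a \in N_\gamma\), \(\gamma \in \Phi\), subject to the relations
\begin{itemize}
\item[(Hom)] for fixed \(u\), the map \(a \mapsto \up u{\{a\}}\) extends to a homomorphism on \(\St(N)\);
\item[(Chev)] \(\up{up}{\{a\}} = \up u{\{\up pa\}}\) for \(p \in P_\beta\), \(\beta \in \Sigma\), \(a \in N_\gamma\), \(\gamma \neq -\beta\).
\end{itemize}
Replacing \(P_\Sigma\) by \(\St(P)\) and allowing all \(\beta\), we get a presentation of \(K\) in the same way.

Let \(\oK\) be the colimit of the groups \(K_\Sigma\) over the poset of convex sets. It maps to \(K\), and hence to \(N\) by \(\st\). Put
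\[z_\gamma(a,p) = \up p{\{a\}}, \quad x_\gamma(a) = z_\gamma(a,1) \qquad (a \in N_\gamma,\ p \in P_{-\gamma}).\]

Suppose that \(\Sigma\) is convex and \(\Sigma \cup \{\gamma\}\) spans a space of dimension at most \(2\). For \(a \in N_\gamma\) and \(u \in P_\Sigma\) we define a word \(Z_\Sigma(a,u)\) in these symbols by recursion. Let \(Z_\varnothing(a,1) = x_\gamma(a)\) and \(Z_{\{-\gamma\}}(a,u) = z_\gamma(a,u)\). In all other cases \(\Sigma\) has an extreme root \(\beta \neq -\gamma\). Write \(u = u'p\) with \(u' \in P_{\Sigma \setminus \beta}\), \(p \in P_\beta\), factor \(\up pa = \prod_{\lambda \in \langle \beta, \gamma \rangle} a_\lambda\) in the angular order, and put
\[Z^\beta_\Sigma(a,u) = \prod_\lambda Z_{\Sigma \setminus \beta}(a_\lambda, u').\]
Then \(Z_\Sigma = Z_\Sigma^\beta\) for one choice of \(\beta\), fixed in advance for each pair \((\Sigma, \gamma)\).

\begin{prop}\label{planar}
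The group \(\oK\) is generated by the \(z_\gamma(a,p)\) with the following defining relations.
\begin{itemize}
\item[\textup{(Add)}] \(z_\gamma(ab,p) = z_\gamma(a,p)\, z_\gamma(b,p)\).
\item[\textup{(Comm)}] \([Z_\Sigma(a,u), Z_\Sigma(b,u)] = \prod_\lambda Z_\Sigma(c_\lambda,u)\), where \(\gamma\), \(\gamma'\) are linearly independent, \(a \in N_\gamma\), \(b \in N_{\gamma'}\), \([a,b] = \prod_{\lambda \in \op\gamma{\gamma'}} c_\lambda\), \(\Sigma \subseteq -\langle \gamma, \gamma' \rangle\) is convex, and \(u \in P_\Sigma\).
\item[\textup{(HW)}] \(Z_\Sigma^\beta(a,u) = Z_\Sigma^{\beta'}(a,u)\), where \(\Sigma = \langle \beta, \beta' \rangle\), \(-\gamma \in \op\beta{\beta'}\), \(a \in N_\gamma\), and \(u \in P_\Sigma\).
\end{itemize}
The group \(K_\Sigma\) is generated by all \(x_\gamma(a)\) together with the \(z_\gamma(a,p)\) for \(-\gamma \in \Sigma\).
\end{prop}
\begin{proof}
By (Hom) and (Chev), the words \(Z_\Sigma^\beta(a,u)\) represent \(\up u{\{a\}}\), so the relations hold in \(\oK\). The same recursion for arbitrary convex \(\Sigma\) proves the last claim.

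Let \(H\) be the group with the stated presentation. It suffices to construct compatible homomorphisms \(f_\Sigma \colon K_\Sigma \to H\) sending \(\up u{\{a\}}\) to \(Z_\Sigma(a,u)\) whenever this word is defined. We use induction on \(|\Sigma|\). The case \(\Sigma = \varnothing\) follows from (Add) and (Comm). Let \(\Sigma \neq \varnothing\), and denote by \(f\) the homomorphisms for its proper convex subsets. For an extreme root \(\beta\), an element \(u = u'p\) factored as above, and a convex set \(\Delta \not\ni -\beta\), put
\[g_\beta(u,n) = f\bigl(\up{u'}{\{\up pn\}}\bigr), \qquad n \in N_\Delta.\]
This is a homomorphism in \(n\).

We claim that \(g_\beta(u,a) = g_{\beta'}(u,a)\) for \(a \in N_\gamma\) and distinct extreme roots \(\beta, \beta' \neq -\gamma\). Suppose first that \(-\gamma \notin \langle \beta, \beta' \rangle\). Write \(u = u''pp' = u''[p,p']p'p\) with \(p \in P_\beta\), \(p' \in P_{\beta'}\), \(u'' \in P_{\Sigma \setminus \{\beta, \beta'\}}\). A calculation in \(\langle \beta, \beta', \gamma \rangle\) shows that both sides equal \(f(\up{u''}{\{\up{pp'}a\}})\). Now let \(-\gamma \in \op\beta{\beta'}\). If there is a third extreme root, then it is outside the plane of \(\beta\) and \(\beta'\), and we compare both sides with it by the first case. Otherwise the claim is (HW).

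Let \(g(u,a)\) be this common value, and let \(g(u,a) = z_\gamma(a,u)\) if \(\Sigma = \{-\gamma\}\). It is multiplicative in \(a\). The commutator relation for \(\gamma\), \(\gamma'\) holds if some extreme root \(\beta\) is outside \(-\langle \gamma, \gamma' \rangle\), because then \(g_\beta(u,-)\) is defined on \(N_{\langle \gamma, \gamma' \rangle}\). Otherwise it is (Comm). This proves (Hom).

To prove (Chev), let \(q \in P_\lambda\), \(\lambda \in \Sigma\), and \(\gamma \neq -\lambda\). Since \(\lambda \notin -\langle \lambda, \gamma \rangle\), some extreme root \(\beta\) is outside \(-\langle \lambda, \gamma \rangle\). The identity \(g_\beta(uq,a) = g_\beta(u, \up qa)\) is immediate if \(\beta = \lambda\). If not, it follows from \(uq = u'\,\up pq\,p\) by a calculation in \(\langle \beta, \lambda, \gamma \rangle\). So \(g\) defines \(f_\Sigma\).

Every proper convex subset of \(\Sigma\) misses an extreme root \(\beta\). It therefore remains to check that \(g(u,a) = f(\up u{\{a\}})\) for \(u \in P_{\Sigma \setminus \beta}\). This holds by definition if \(\gamma \neq -\beta\) or \(\Sigma = \{\beta\}\). In the remaining case, compute \(g\) with another extreme root \(\beta'\) and apply (Chev) in \(K_{\Sigma \setminus \beta}\).
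\end{proof}

Let \(\oSt(P,N)\) be the quotient of \(\oK\) by the relations
\begin{itemize}
\item[(Delta)] \(z_\gamma(a, \delta(b)p) = \up{x_{-\gamma}(b)}{z_\gamma(a,p)}\) for \(b \in N_{-\gamma}\).
\end{itemize}
They hold in the relative Steinberg group, so there is a homomorphism
\[\theta \colon \oSt(P,N) \to \St(P,N).\]

\section{Lemmas about relative roots}

For a subspace \(W \leq V\), let \(\Phi/W\) be the set of images in \(V/W\) of the roots outside \(W\). We identify subsets of \(\Phi/W\) with their preimages in \(\Phi\); preimages of convex sets are convex. The subgroups attached to the preimages of single roots form a crossed module graded by \(\Phi/W\). Indeed, (C1) is checked on generators, and (C2) follows from the splitting along a face. We denote the corresponding groups by \(E^W_\Sigma\), \(K^W_\Sigma\), \(\oK^W\).

The group \(Q_W\) normalizes \(Q_\Sigma\) and \(N_\Sigma\) for every convex \(\Sigma \subseteq \Phi/W\). Hence it acts on \(E^W_\Sigma\), \(K^W_\Sigma\) and \(\oK^W\), compatibly with \(\st\). For \(W' \leq W\) there is a natural \(Q_{W'}\)-equivariant homomorphism \(i \colon \oK^W \to \oK^{W'}\). If \(\Sigma \subseteq \Phi/W\) is convex and \(\Lambda\) is a convex subset of \(\Phi/W'\) lying in \(W\), then \(\Sigma \cup \Lambda\) is convex in \(\Phi/W'\).

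\begin{lemma}\label{conj}
Let \(e \in \oK^{W'}\) be a product of elements \(\up u{\{n\}}\) such that the roots of \(u\) and \(n\) lie in \(W\). Then \(e\, i(y)\, e^{-1} = i(\up{\st(e)}y)\) for all \(y \in \oK^W\).
\end{lemma}
\begin{proof}
We may assume that \(e = \up u{\{n\}}\), where \(u \in P_\Lambda\) and \(n\) is a root element, and that \(y \in K_\Sigma^W\). The homomorphism \(E^W_\Sigma \to E^{W'}_{\Sigma \cup \Lambda}\) turns the actions of \(u\) and \(n\) into conjugations. Indeed, on each root subgroup this is a calculation in a convex set.
\end{proof}

Consider (\ref{component}) with \(b' \in N_\mu\), where \(\alpha\) is in \(W\) but not in \(W'\), and \(\lambda\), \(\mu\) are outside \(W\). Let \(H^+\) and \(H^-\) be the opposite roots of \(\Phi/W\) containing \(\lambda\) and \(\mu\). The plane of \(\lambda\) and \(\mu\) meets \(W\) only in \(\mathbb R\alpha\), so these roots are independent modulo \(W'\). Thus (\ref{component}) holds in \(E^{W'}_{H^+ \cup \Lambda}\), with \(\Lambda\) as above. Conjugating by \(u \in Q_\Lambda\), we get
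\begin{equation}\label{expand}
\up u{\{b\}} = \{\up u{m_1}\}^{-1}\; \up{q'}{\{\up u{b'}\}}\; \{\up u{m_2}\}^{-1} \quad \text{in } \oK^{W'},
\end{equation}
where \(q' = \up uq \in Q_{H^+}\), \(\up u{m_1} \in N_{H^+}\), and \(\up u{b'}, \up u{m_2} \in N_{H^-}\).

\begin{lemma}\label{surj}
If \(N\) is \(W\)-full, then \(i \colon \oK^W \to \oK^{W'}\) is surjective.
\end{lemma}
\begin{proof}
By proposition \ref{planar} for \(\Phi/W'\), the target is generated by the \(\up u{\{b\}}\) with \(b \in N_\alpha\), \(\alpha\) outside \(W'\), and \(u \in P_\Lambda\), where \(\Lambda\) is the root of \(\Phi/W'\) containing \(-\alpha\). If \(\alpha\) is outside \(W\), such an element is in the image. Otherwise we may assume that \(b\) is a component and apply (\ref{expand}).
\end{proof}

\begin{lemma}\label{peiffer}
Suppose that \(N\) is \(L\)-full for every line \(L\). Then \(\oK \to K\) is surjective. If it is also injective, then \(\theta\) is an isomorphism.
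\end{lemma}
\begin{proof}
By lemma \ref{surj}, the image of \(\oK\) in \(K\) is the image of \(\oK^L\) for any line \(L\). So it is invariant under all \(P_\alpha\). It contains all \(N_\alpha\), hence it equals \(K\).

Now let \(\oK = K\), and let \(D\) be the normal closure in \(K\) of the relators (Delta). Write \(\delta\) for the restriction of \(p_{1*}\) to \(K\). Let \(T\) be the set of \(k \in K\) such that \(\up k{k'} \equiv \up{\delta(k)}{k'} \pmod D\) for all \(k' \in K\). It is a subgroup, and the congruence need only be checked on generators \(k'\). Since \(\Ker(p_{1*}) = \{k\delta(k)^{-1} \mid k \in K\}\), it suffices to prove \(T = K\).

Fix a root \(\beta\) and put \(L = \mathbb R\beta\). We first show that \(N_\beta \leq T\). As \(K\) is the image of \(\oK^L\), it is generated by the \(x_{\pm\beta}(a)\) and the \(z_\gamma(a,p)\) with \(\gamma \neq \pm\beta\), by the last claim of proposition \ref{planar}. Let \(b \in N_\beta\) and \(t = \delta(b)^{-1}b\). In \(Q\) the subgroups \(\Ker(p_1)\) and \(N\) commute. So \(t\) commutes with \(x_\beta(a)\). For \(\gamma \neq \pm\beta\), the element \(p^{-1}tp\) lies in \(\Ker(p_1) \cap Q_{\langle \beta, -\gamma \rangle \setminus -\gamma}\). These roots together with \(\gamma\) lie in a convex set, so \(t\) commutes with \(z_\gamma(a,p)\) in \(\St(Q)\). For \(k' = x_{-\beta}(a)\) the required congruence is (Delta).

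Next let \(k = z_\beta(b,q)\) and \(h = \st(k)\). The group \(K\) is generated by the \(k' = \up u{\{n\}}\) with \(u \in P_\Sigma\), \(n \in N_\Delta\), where \(\Sigma\) and \(\Delta\) are convex in \(\Phi/L\). Put \(m = [h,u] \in N_\Sigma\). Then \(\up hu = mu\), \(\up{\delta(h)}u = \delta(m)u\), and \(\up hn = \up{\delta(h)}n\). So \(\up k{k'}\) and \(\up{\delta(k)}{k'}\) are the conjugates of \(\up u{\{\up hn\}}\) by \(m\) and \(\delta(m)\) respectively. Since \(m \in T\), we get \(k \in T\).
\end{proof}

\section{Elimination of a root}

In this section the graded crossed module is full, \(\alpha\) is a fixed root, and \(L = \mathbb R\alpha\). The letters \(\Psi\), \(\Pi\) denote planes containing \(L\). We write \(\Psi^\pm\) for the sets of roots in the two open half-planes of \(\Psi\) bounded by \(L\).

Let \(F(\Psi) \leq \oK^L\) be generated by the \(\up s{\{n\}}\) with \(s \in P_{\Psi^\pm}\) and \(n \in N_{\Psi^\mp}\). These subgroups are \(P_L\)-invariant, and by proposition \ref{planar} they generate \(\oK^L\). Lemmas \ref{conj} and \ref{surj} imply that
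\begin{equation}\label{inner}
e y e^{-1} = \up{\st(e)}y \quad \text{for all } y \in \oK^L, \text{ if } e \in F(\Psi) \text{ and } \st(e) \in Q_L.
\end{equation}

A \textit{sector} is a convex set \(C \ni \alpha\) contained in a plane \(\Psi\). Put \(C^\pm = C \cap \Psi^\pm\), and let \(F(C)\) be generated by the \(\up s{\{n\}}\) with \(s \in P_{C^\pm}\), \(n \in N_{C^\mp}\). Then \(\st(F(C)) \leq N_C = N_{C^+} N_\alpha N_{C^-}\). Put
\[B(C) = \{e \in F(C) \mid \st(e) \in N_\alpha\}.\]
Let \(B_\alpha\) be generated by all \(B(C)\), and let \(B_\alpha^\Pi\) be generated by those with \(C \not\subseteq \Pi\). A component as in (\ref{component}) is the image of \(\{m_1\}^{-1}\,\up q{\{b'\}}\,\{m_2\}^{-1} \in B(\langle \lambda, \mu \rangle)\). So \(\st \colon B^\Pi_\alpha \to N_\alpha\) is surjective. The group \(B_{-\alpha}\) is defined in the same way.

\begin{lemma}\label{avoid}
\(B_\alpha = B_\alpha^\Pi\) for every plane \(\Pi \supset L\).
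\end{lemma}
\begin{proof}
The kernel \(D\) of \(B^\Pi_\alpha \to N_\alpha\) is central by (\ref{inner}). We calculate in \(\oK^L/D\). This group receives homomorphisms \(\iota\) from all \(N_\gamma\) with \(\gamma \neq -\alpha\), namely \(n \mapsto \{n\}\) for \(\gamma \neq \alpha\) and the inverse of \(\st\) on \(B_\alpha^\Pi/D\) for \(\gamma = \alpha\).

Call a sector \(C\) \textit{good} if \(B(C) \leq B^\Pi_\alpha\). Equivalently, every \(e \in F(C)\) with \(\st(e) = n_+ a n_-\), where \(n_\pm \in N_{C^\pm}\) and \(a \in N_\alpha\), is equal to \(\iota(n_+)\iota(a)\iota(n_-)\) modulo \(D\). The maps \(\iota\) satisfy the commutator relation for a pair of independent roots \(\gamma\), \(\gamma'\) with \(-\alpha \notin \langle \gamma, \gamma' \rangle\) in the following cases:
\begin{itemize}
\item \(\alpha \notin \langle \gamma, \gamma' \rangle\), by the definition of \(\oK^L\);
\item \(\alpha \in \{\gamma, \gamma'\}\), by (\ref{inner});
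\item \(\langle \gamma, \gamma' \rangle\) is a good sector.
\end{itemize}

We prove by induction on \(|C|\) that every sector \(C \subseteq \Pi\) is good. This is trivial if \(C^+\) or \(C^-\) is empty. So let \(C = \langle \beta, \gamma \rangle\) with \(\beta \in \Pi^+\), \(\gamma \in \Pi^-\). By the induction hypothesis, \(\iota\) extends to a homomorphism on \(N_\Delta\) for every convex \(\Delta\) such that \(\Delta \cap \Pi\) is a proper subset of \(C\). We will show that
\begin{equation}\label{goal}
\up u{\{b\}} = \iota(\up ub) \quad \text{for } u \in Q_{C^+},\ b \in N_\kappa,\ \kappa \in C^-.
\end{equation}
Here \(\up ub \in N_{C \setminus \beta}\). For \(u \in N_\beta\) this gives the missing commutator relation, so \(\iota\) extends to \(N_C\). Then (\ref{goal}) and the symmetric statement show that \(C\) is good.

Both sides of (\ref{goal}) are multiplicative in \(b\). We may thus assume that \(b\) is a component of \(\up q{b'}\) with \(\lambda\), \(\mu\) outside \(\Pi\), and apply (\ref{expand}) with \(W = \Pi\), \(W' = L\). Let \(T = \langle \beta, \lambda, \mu \rangle\), \(T' = T \setminus \beta\), and \(T^\pm = T \cap H^\pm\). Since \(T \cap \Pi = \langle \beta, \kappa \rangle\), the homomorphism \(\iota\) is defined on \(N_{T'}\). Moreover \(q' \in Q_{T^+}\), and the elements in braces on the right of (\ref{expand}) lie in \(N_{T^+}\) or \(N_{T^-}\). Since \(Q_{T^+} = N_{T^+}P_{T^+}\), it suffices to prove that
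\[\up s{\{n\}} = \iota(\up sn) \quad \text{for } s \in P_\Sigma,\ n \in N_\nu,\ \nu \in T' \setminus \alpha,\]
where \(\Sigma \subseteq T^+\) is convex.

We use induction on \(|\Sigma|\), the empty case being trivial. Suppose that \(\Sigma\) has an extreme root \(\sigma\) with \(\alpha \notin \langle \sigma, \nu \rangle\). Then \(\sigma\) and \(\nu\) are not opposite modulo \(L\), because \(T\) is convex and contains \(\alpha\). Write \(s = s'p\) with \(s' \in P_{\Sigma \setminus \sigma}\), \(p \in P_\sigma\). We get \(\up s{\{n\}} = \up{s'}{\{\up pn\}}\), and \(\up pn\) is a product of root elements with roots in \(T' \setminus \alpha\). So the induction hypothesis applies. If there is no such \(\sigma\), then \(\Sigma\) and \(\nu\) lie on opposite sides of \(L\) in a plane \(\Psi \neq \Pi\). Then \(\up s{\{n\}} \in F(T' \cap \Psi)\), and this sector is good by definition.
\end{proof}

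Now let \(\Psi \neq \Pi\), and denote the natural maps by \(i \colon \oK^\Psi \to \oK^L\) and \(j \colon \oK^\Pi \to \oK^L\). Let \(F^\Pi(\Psi) \leq \oK^\Pi\) be generated by the same expressions as \(F(\Psi)\), so that \(j(F^\Pi(\Psi)) = F(\Psi)\). The group \(P_\Pi\) acts on \(\oK^\Pi\). The next lemma computes the action of a product of two opposite unipotent elements.

\begin{lemma}\label{cocycle}
Let \(u \in P_{\Pi^+}\) and \(v \in P_{\Pi^-}\). For \(h \in N \cap Q_\Psi\) put
\[\xi(h) = \up v{\{[u,h]\}}\, \{[v,h]\} \in \oK^\Psi.\]
Then \(\xi(hh') = \xi(h)\,\up h{\xi(h')}\), and
\begin{equation}\label{twostep}
j(\up{vu}f) = i\bigl(\xi(\st f)\bigr)\, j(f) \quad \text{for all } f \in F^\Pi(\Psi).
\end{equation}
\end{lemma}
\begin{proof}
In the three-dimensional space \(\Psi + \Pi\), let \(\Theta^\pm\) be the sets of roots in the open half-spaces bounded by \(\Psi\) and containing \(\Pi^\pm\). Similarly, let \(H^\pm\) be the sets of roots in the open half-spaces bounded by \(\Pi\) and containing \(\Psi^\pm\). Then \([u,h] \in N_{\Theta^+}\) and \([v,h] \in N_{\Theta^-}\), so \(\xi\) is defined. The map \(h \mapsto [u,h]\,h\) is a homomorphism to \(N_{\Theta^+} \rtimes Q_\Psi \leq E^\Psi_{\Theta^-} \rtimes Q_\Psi\). Its conjugate by \(v\) is \(h \mapsto \xi(h)\,h\). This proves the first identity.

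By this identity and lemma \ref{conj}, both sides of (\ref{twostep}) are homomorphisms in \(f\). So let \(f = \up s{\{n\}}\), say with \(s \in P_{\Psi^+}\) and \(n \in N_{\Psi^-}\), and put \(h = \st(f)\). We work in \(E^L_\Sigma\) for \(\Sigma = H^+ \cup \Pi^-\). Both sets \(H^\pm \cup \Pi^-\) are convex in \(\Phi/L\), so \(j(\up{vu}f)\) is the image of
\[v\, (\up us)(\up un)(\up us)^{-1}\, v^{-1}.\]
The commutators \([u,s]\) and \([u,n]\) lie in the subgroup \(U = N_{\Theta^+} P_{\Theta^+ \cap H^+}\) of \(E_\Sigma^L\). The elements \(s\) and \(n\) normalize \(U\), since the sets \(\Theta^+ \cup \Psi^\pm\) are convex. Hence
\[(\up us)(\up un)(\up us)^{-1} = r\, sns^{-1} \quad \text{for some } r \in U.\]
As \(\st\) is injective on \(U\), we have \(r = [u,h]\). The same argument with \(\Theta^-\) gives \(v\,sns^{-1}v^{-1} = [v,h]\,sns^{-1}\). Together these identities yield (\ref{twostep}).
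\end{proof}

Let \(M(\Psi) \leq \oK^L\) be generated by \(F(\Psi)\) and by all \(\up pe\) with \(p \in P_L\) and \(e \in B_\alpha \cup B_{-\alpha}\).

\begin{lemma}\label{fixed}
If \(e \in M(\Psi)\) and \(\st(e) = 1\), then \(e\) is central in \(\oK^L\) and is fixed by \(P_L\).
\end{lemma}
\begin{proof}
By lemma \ref{conj} and (\ref{inner}), every \(e' \in M(\Psi)\) satisfies \(e'\,i(y)\,{e'}^{-1} = i(\up{\st(e')}y)\) for \(y \in \oK^\Psi\). Since \(i\) is surjective, \(e\) is central.

By fullness of \(P\), it remains to prove \(\up xe = e\) for a component \(x \in P_{\pm\alpha}\) whose roots \(\lambda\), \(\mu\) span a plane \(\Pi \neq \Psi\). Say \(\lambda \in \Pi^+\). We rewrite the identity \(\up q{b'} = m_1 x m_2\) as \(b'q^{-1} = x \cdot \up{x^{-1}}{(q^{-1}m_1)} \cdot m_2\). It has the form
\[vu = x\,u'v', \qquad u, u' \in P_{\Pi^+},\quad v, v' \in P_{\Pi^-}.\]

Let \(Y \leq \oK^\Pi\) be generated by \(F^\Pi(\Psi)\) and by all \(f \in F^\Pi(\Psi')\) with \(\Psi' \neq \Pi\) and \(\st(f) \in Q_L\). By lemma \ref{avoid} for \(\alpha\) and \(-\alpha\), we have \(M(\Psi) \leq j(Y)\). We claim that (\ref{twostep}) holds on \(Y\). Its right side is a homomorphism on \(Y\), again by lemma \ref{conj} and (\ref{inner}). For a generator \(f \in F^\Pi(\Psi')\) with \(h = \st(f) \in Q_L\), we have \([u,h] \in N_{\Pi^+}\) and \([v,h] \in N_{\Pi^-}\). So \(i(\xi(h))\) is the same for \(\Psi\) and \(\Psi'\), and the claim follows from lemma \ref{cocycle} for \(\Psi'\).

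Write \(e = j(f)\) with \(f \in Y\). Since \(\st(f) = 1\), we get \(j(\up{vu}f) = e\), and by symmetry \(j(\up{u'v'}f) = e\). The map \(j\) commutes with \(x\), so
\[\up xe = j(\up{xu'v'}f) = j(\up{vu}f) = e. \qedhere\]
\end{proof}

\begin{prop}\label{elim}
The map \(\pi \colon \oK^L \to \oK\) is surjective. Its kernel is central and is fixed elementwise by \(P_L\). The induced action of \(P_L\) on \(\oK\) sends \(\{a\}\) to \(\up p{\{a\}}\) for every root element \(a\) and every \(p \in P_\alpha \cup P_{-\alpha}\).
\end{prop}
\begin{proof}
Surjectivity is lemma \ref{surj}. For a sector \(C \subseteq \Psi\) we have
\begin{equation}\label{lift}
\pi(\up pe) = \up p{\{\st(e)\}} \quad \text{for } e \in F(C),\ p \in P_\alpha \cup P_{-\alpha}.
\end{equation}
Indeed, for a generator \(e = \up s{\{n\}}\) with \(s \in P_{C^\pm}\) this is a calculation in \(E_\Sigma\), where \(\Sigma\) consists of \(\Psi^\pm\) and the root of \(p\). Hence (\ref{lift}) holds on \(B_\alpha\), and likewise on \(B_{-\alpha}\).

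Let \(Z\) be the group of central \(P_L\)-fixed elements of \(\Ker(\pi)\). We lift the generators of \(\oK\) to \(\oK^L\) as follows. For \(\gamma \neq \pm\alpha\), the lift of \(z_\gamma(a,p)\) is \(\up p{\{a\}}\). For \(\gamma = \pm\alpha\), it is \(\up pe\), where \(e \in B_\gamma\) is any element with \(\st(e) = a\). These are lifts by (\ref{lift}).

Every relation of proposition \ref{planar} involves only roots from one plane. If this plane does not contain \(L\), then it embeds into \(V/L\). So (Hom) and (Chev) hold for its roots in \(\oK^L\), and the lifts satisfy the relation. If the plane \(\Psi\) contains \(L\), then the relator evaluated on the lifts lies in \(M(\Psi) \cap \Ker(\pi)\). This group is contained in \(Z\) by lemma \ref{fixed}. We thus obtain a homomorphism \(\sigma \colon \oK \to \oK^L/Z\) with \(\pi\sigma = \mathrm{id}\).

If \(e \in F(\Psi)\), then \(\pi(e)\) is a word in the generators with roots in \(\Psi\). The lift of this word differs from \(e\) by an element of \(M(\Psi) \cap \Ker(\pi)\). So \(\sigma\) is surjective and \(\Ker(\pi) = Z\). The last claim is clear if the root of \(a\) is outside \(L\), and otherwise it follows from (\ref{lift}).
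\end{proof}

\section{Presentation of relative Steinberg groups}

\begin{theorem}\label{main}
Let \(\delta \colon N \to P\) be a full graded crossed module. Then \(\oK \to K\) and \(\theta\) are isomorphisms. Thus \(\St(P,N)\) is the abstract group with the generators \(z_\gamma(a,p)\) and the relations \textup{(Add)}, \textup{(Comm)}, \textup{(HW)}, \textup{(Delta)}, each of which involves roots from a single plane.
\end{theorem}
\begin{proof}
By proposition \ref{elim}, every \(P_\alpha\) acts on \(\oK\). For a plane \(W\), the surjection \(\oK^W \to \oK\) is equivariant under all \(P_\alpha\) with \(\alpha\) in \(W\). So these actions satisfy the relations of \(P_W\). Every Steinberg relation lies in a plane, hence \(\St(P)\) acts on \(\oK\). Denote this action by a dot.

By the last claim of proposition \ref{elim}, the assignment \(\up g{\{a\}} \mapsto g \cdot \{a\}\) for \(g \in \St(P)\) respects (Hom) and (Chev). It therefore defines a homomorphism \(K \to \oK\). By the same claim it is left inverse to \(\oK \to K\) on the generators \(z_\gamma(a,p)\). Lemma \ref{peiffer} completes the proof.
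\end{proof}

\section{Root graded, unitary and reductive groups}

We begin with a familiar property of Weyl elements, cf.\ \cite[\S 2.4]{LocIso}. Let \(\alpha_i\), \(i \in \mathbb Z/2m\), be the consecutive roots of a dihedral root system with \(m \geq 3\). Suppose that \(w = u_1qu_2\), where \(u_1, u_2 \in P_{-\alpha_1}\) and \(q \in P_{\alpha_1}\), permutes the root subgroups as the reflection in \(\alpha_1\). For \(a \in Q_{\alpha_0}\) put \(b = \up{w^{-1}}a \in Q_{\alpha_{2-m}}\). It commutes with \(u_2\), because \(\alpha_{2-m}\) is adjacent to \(-\alpha_1 = \alpha_{1-m}\). Hence
\begin{equation}\label{weyl}
\up qb = \up{u_1^{-1}}a \in a\, Q_{\op{\alpha_0}{\alpha_{1-m}}}.
\end{equation}
So \(a\) is a component, and \(b\) lies in \(N\) or in \(P\) whenever \(a\) does.

Recall also that in an irreducible root system the roots not orthogonal to a given one span the whole space, since their span is invariant under all reflections.

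\begin{theorem}\label{examples}
The following graded crossed modules are full, so theorem \ref{main} applies to them.
\begin{enumerate}
\item Any crossed module graded by the root system of a finite reflection group with all irreducible components of rank at least \(3\), provided that for each root \(\lambda\) some \(w \in P_{-\lambda}P_\lambda P_{-\lambda}\) satisfies \(\up w{Q_\beta} = Q_{s_\lambda(\beta)}\) for all \(\beta\).
\item \(\mathrm U(S, \Theta) \to \mathrm U(R, \Delta)\), where \((S, \Theta) \to (R, \Delta)\) is a crossed module of odd form rings and \((R, \Delta)\) has \(\ell\) orthogonal hyperbolic pairs. Here either \(\ell \geq 3\) and \(e_i \in Re_kR\), or \(\ell \geq 4\) and \(e_i \in R(e_k + e_{-k})R\), for all non-zero \(i\), \(k\).
\item \(\Ker(G(\mathfrak a \rtimes R) \to G(R)) \to G(R)\), where \(\mathfrak a \to R\) is a crossed module of commutative rings and \(G\) is a reductive group scheme over \(R\), graded by the rays of non-zero weights of a non-trivial split torus \(S \leq G\). Here we assume that, in each geometric fibre, the restrictions to \(S\) of the roots of any irreducible component span a space of dimension at least \(3\).
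\end{enumerate}
\end{theorem}
\begin{proof}
Fix a plane \(W\) and a root \(\alpha\) in it.

(1) Some root outside \(W\) is not orthogonal to \(\alpha\). Apply (\ref{weyl}) in the plane spanned by these two roots, with \(\alpha_0 = \alpha\).

(2) We use the notation and the Steinberg relations of \cite[\S 2]{RelUnit}. Conditions (C1) and (C2) are known from \cite[\S 4]{OddK2} and do not need strongness. We treat \(N\); the group \(P\) is the case \((S, \Theta) = (R, \Delta)\).

Let \(\alpha = \mathrm e_j - \mathrm e_i\). At most one of the roots \(\mathrm e_k - \mathrm e_i\) with \(k \notin \{\pm i, \pm j\}\) lies in \(W\). Under either assumption, \(S_{ij}\) is therefore the sum of the groups \(R_{ik}S_{kj}\) over those \(k\) for which this root is outside \(W\). It remains to use \([X_{ik}(r), X_{kj}(b)] = X_{ij}(rb)\).

Let \(\alpha = \mathrm e_j\), and choose \(k\) with \(\mathrm e_k\) outside \(W\). Write \(e_j = \sum_n r_ns_n\) with \(r_n \in R_{j, \pm k}\), \(s_n \in R_{\pm k, j}\). Each \(u \in \Theta^0_j\) is congruent to the sum of the \((u \cdot r_n) \cdot s_n\) modulo \(\phi(S_{-j,j})\). So \(\Theta^0_j\) is generated by the sets \(\Theta^0_{k'} \cdot R_{k'j}\) and \(\phi(R_{-j,k'}S_{k'j})\) for \(k' = \pm k\). These elements are components, by the Steinberg relations for \([X_{k'}(u), X_{k'j}(r)]\) and \([X_{-j,k'}(r), X_{k'j}(b)]\).

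(3) We use the relative root subschemes of \cite{PetrovStavrova}, see also \cite[\S\S 2--3]{Stavrova}. For the non-zero weights \(\chi\) there are \(S\)-equivariant morphisms \(X_\chi \colon \mathfrak g_\chi \to G\) whose differentials at \(0\) are the inclusions. For an additively closed set of weights in an open half-space, their product in any order is a scheme isomorphism onto the unipotent subgroup with these weights. Let \(Q_\alpha\) be the group of \((\mathfrak a \rtimes R)\)-points of the subgroup for the ray \(\alpha\). Then (C2) is clear, and (C1) follows from equivariance. The argument below is close to that of \cite{LuzgarevStavrova}.

Order the weights on the ray \(\alpha\) by length. This gives a filtration of \(N_\alpha\) with the factors \(\mathfrak g_\chi \otimes \mathfrak a\). Suppose that \(\chi = i\lambda + \mu\) for weights \(\lambda\), \(\mu\) outside \(W\) and \(i \in \{1,2\}\). By equivariance, the \(\alpha\)-component of \(\up{X_\lambda(s)}{X_\mu(v)}\) involves only the weights \(\chi, 2\chi, \ldots\), and its \(\chi\)-coordinate is linear in \(v\) and of degree \(i\) in \(s\). So this coordinate is \(f_{\lambda\mu}(s)v\), where \(f_{\lambda\mu}(s) \colon \mathfrak g_\mu \to \mathfrak g_\chi\) is the corresponding block of \(\Ad X_\lambda(s)\). For both \(N\) and \(P\) it suffices to show that the images of all these maps span \(\mathfrak g_\chi\).

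The span of the values of a linear or quadratic map commutes with base change. By Nakayama's lemma we may thus assume that \(R\) is an algebraically closed field. Take an absolute root \(\tilde\chi\) over \(\chi\), and an absolute root \(\tilde\lambda\) with \((\tilde\chi, \tilde\lambda) > 0\) whose restriction \(\lambda\) is outside \(W\). There is no component of type \(\mathsf G_2\). Hence \(\tilde\mu = s_{\tilde\lambda}(\tilde\chi) = \tilde\chi - i\tilde\lambda\) with \(i \in \{1,2\}\), and the \(\mathfrak g_\chi\)-component of \(\Ad(x_{\tilde\lambda}(1))e_{\tilde\mu}\) is \(\pm e_{\tilde\chi}\) in a Chevalley basis. Since \(x_{\tilde\lambda}(1) = X_\lambda(s_1)X_{2\lambda}(s_2)\cdots\) for some \(s_n\), this vector lies in the sum of the images of \(f_{\lambda\mu}(s_1)\) and, if \(i = 2\), of \(f_{2\lambda,\mu}(s_2)\).
\end{proof}

For a strong family, the universal group with a conjugacy calculus in \cite{RelUnit} is a quotient of \(\oSt(P,N)\) through which \(\theta\) factors, by \cite[proposition 1]{RelUnit}. So case (2) contains \cite[theorem 2]{RelUnit}. Case (1) contains all Chevalley groups of rank at least \(3\). We make no claim about the abstract pairs of type \(\mathsf F\) from \cite{RelUnit}, for which (C2) is not established there.

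\section{Steinberg groups of rank \(2\)}

Let \(G\) be the simply connected Chevalley group scheme of type \(\mathsf A_2\), \(\mathsf B_2\) or \(\mathsf G_2\). Its consecutive roots are \(\alpha_i\), \(i \in \mathbb Z/2m\), where \(m = 3, 4, 6\) respectively. For an ideal \(I\) of a commutative unital ring \(R\), let \(P = G(R)\) and let \(N\) be the congruence subgroup of level \(I\). We denote the relative groups by \(\oSt(R,I)\) and \(\St(R,I)\). By (\ref{weyl}), \(N\) is \(L\)-full for every line \(L\). So \(\theta\) is surjective by lemma \ref{peiffer}.

\begin{theorem}\label{rank2}
\begin{enumerate}
\item If \(R\) is local, or \(R = A \oplus I\) for a local subring \(A\), then \(\theta \colon \oSt(R,I) \to \St(R,I)\) is an isomorphism.
\item If \(A\) is a non-local domain, \(R = A[t]\), and \(I = tA[t]\), then \(\theta\) is not injective.
\end{enumerate}
\end{theorem}

Both parts use the following construction. Put \(\Sigma_i = \{\alpha_{i+1}, \ldots, \alpha_{i+m-1}\}\), and let \(v_i\) be the maximal parabolic subgroup with the roots \(\Sigma_i \cup \{\pm\alpha_i\}\). Let \(A_0\) be a local ring. \textit{Vertices} and \textit{chambers} over \(A_0\) are the \(G(A_0)\)-conjugates of the \(v_i\) and of the pairs \(\{v_i, v_{i+1}\}\); we identify the latter with Borel subgroups. The standard ones form a \(2m\)-cycle \(\mathcal A\). Over a field we obtain the spherical building, a bipartite graph of diameter \(m\) and girth \(2m\) with all degrees at least \(3\).

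Fix a possibly non-unital commutative \(A_0\)-algebra \(J \supseteq I\). For a vertex or chamber \(f\), let \(U_f\) be the group of \(J\)-points of its unipotent radical. Suppose that homomorphisms \(\lambda_f \colon U_f \to H\) are given for all vertices and some chambers, and that \(\lambda_c\) extends \(\lambda_v\) whenever \(v \in c\). If \(g \in G(A_0)\) and all chambers of \(g\mathcal A\) are among the given ones, define
\[\lambda^g \colon \St(N) \to H, \qquad \lambda^g(a) = \lambda_{gf}(\up ga) \quad \text{for } a \in N_\gamma,\]
where \(f\) is any vertex or chamber of \(\mathcal A\) having \(\gamma\) in its radical. Such \(f\) form a connected set, so the choice is irrelevant. Any two non-opposite roots are positive for a common chamber. Hence \(\lambda^g\) is a homomorphism, and
\begin{equation}\label{move}
\lambda^{gp}(a) = \lambda^g(\up pa) \quad \text{for } p \in x_\beta(A_0),\ a \in N_\gamma,\ \gamma \neq -\beta,
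\end{equation}
whenever both sides are defined.

\begin{proof}[Proof of theorem \ref{rank2}(1)]
Let \(A\) be local and \(I\) be an \(A\)-algebra. We first show that \(\oK \to K\) is injective for \(Q = G(I \rtimes A)\) and \(P = G(A)\). Take \(A_0 = A\), \(J = I\), and \(H = \oK\). Recall that two parabolic subgroups over \(A\) are opposite if and only if their reductions over the residue field are. Moreover, those opposite to a given one are permuted simply transitively by the \(A\)-points of its unipotent radical \cite[XXVI, \S 4]{SGA3}.

A vertex \(f\) opposite to \(v_i\) is thus \(uv_{i+m}\) for a unique \(u \in P_{\Sigma_i}\). Define \(\lambda^i_f \colon U_f \to \oK\) by \(\up un \mapsto \up u{\{n\}}\). The same formula defines a homomorphism on \(U_c\) for a chamber \(c = \{f,f'\}\) opposite to \(\{v_i, v_{i+1}\}\). By (Chev) it extends \(\lambda^i_f\) and \(\lambda^{i+1}_{f'}\).

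We claim that \(\lambda^i_f = \lambda^j_f\) if \(f\) is opposite to both \(v_i\) and \(v_j\), where \(0 < j - i < 2m\). We use induction on \(j - i\), which is even. We may assume that \(f\) is not opposite to any \(v_k\) with \(i < k < j\). Its reduction \(\bar f\) is not in \(\mathcal A\), as it is opposite to two vertices of \(\mathcal A\). So the unique shortest paths from \(\bar f\) to these \(v_k\) all begin with the same neighbour. Every other neighbour of \(\bar f\) is opposite to both \(v_{i+1}\) and \(v_{j-1}\).

Lift two such neighbours to neighbours \(f'\), \(f''\) of \(f\). By induction,
\[\lambda^i_f = \lambda^{i+1}_{f'} = \lambda^{j-1}_{f'} = \lambda^j_f \quad \text{on } U_f \cap U_{f'},\]
and similarly for \(f''\). The group \(\mathrm{SL}_2(A)\) is transitive on pairs of points of \(\mathbb P^1(A)\) with distinct reductions. So \((f',f,f'')\) is conjugate to some \((v_{k-1}, v_k, v_{k+1})\). Since \(\Sigma_k \subseteq \Sigma_{k-1} \cup \Sigma_{k+1}\), the two intersections generate \(U_f\). This proves the claim.

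Every chamber is opposite to some chamber of \(\mathcal A\), and \(U_{\{f,f'\}}\) is generated by \(U_f\) and \(U_{f'}\). So we have a compatible family \(\lambda_f\) on all vertices and chambers. By (\ref{move}), the assignment \(\up g{\{a\}} \mapsto \lambda^{\st(g)}(a)\) defines a homomorphism \(K \to \oK\). By the definition of the \(\lambda_f\) it sends \(z_\gamma(a,p)\) to \(z_\gamma(a,p)\). Hence \(\oK \to K\) is injective.

If \(R\) is local, take \(A = R\) and apply lemma \ref{peiffer}. If \(R = A \oplus I\), then the group \(\oK\) just considered maps onto \(\oSt(R,I)\) by (Delta). The composite \(\oK \to \oSt(R,I) \to \St(R,I) \to \St(R)\) is injective by the above. So \(\theta\) is injective.
\end{proof}

\begin{proof}[Proof of theorem \ref{rank2}(2)]
Let \(A_0 = k\) be the fraction field of \(A\) and \(J = tk[t]\). Choose \(p \in A\) such that neither \(p\) nor \(1-p\) is a unit, and put
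\[g = x_{\alpha_0}(-1)\, x_{-\alpha_0}(1-p), \qquad c_* = g\{v_{-1}, v_0\} = \{gv_{-1}, v_0\}.\]
The chambers containing \(v_0\) form \(\mathbb P^1(k)\), and \(c_*\) is the point \([p : 1-p]\).

\textit{Step 1: \(c_*\) is not in \(u\mathcal A\) if \(u\) is an \(A\)-point of the unipotent radical of a chamber of \(\mathcal A\).} Suppose otherwise. Then \(u^{-1}v_0 \in \mathcal A\), so \(uv_0 = v_0\) by the Bruhat decomposition. Hence \(u\) is the product of an element of the radical of \(v_0\) and some \(x_{\pm\alpha_0}(s)\) with \(s \in A\). So \([p : 1-p]\) has the form \([1:s']\) or \([s':1]\) with \(s' \in A\). This makes \(p\) or \(1-p\) a unit, a contradiction.

\textit{Step 2: there is a compatible family \(\lambda_f\), defined for all \(f \neq c_*\), such that}
\begin{equation}\label{differ}
\lambda_{v_0}(y) \neq \lambda_{gv_{-1}}(y) \quad \text{for all } 1 \neq y \in U_{v_0} \cap U_{gv_{-1}}.
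\end{equation}
Let \(X\) be the Bruhat--Tits building of \(G\) over \(k((t^{-1}))\). It is a contractible simplicial complex of dimension \(2\), so \(\partial \colon C_2(X) \to C_1(X)\) is injective. Let \(o\) be the vertex with the stabilizer \(G(k[[t^{-1}]])\). The group \(\Gamma = \Ker(G(k[t]) \to G(k))\) meets this stabilizer trivially. Each vertex or chamber \(f\) of the spherical building determines a ray or a Weyl cone \(\mathcal S_f \subseteq X\) with tip \(o\). Any finite subset of \(U_f\) fixes a vertex of \(\mathcal S_f\). The fixed set of an element in \(\mathcal S_f\) is a convex subcomplex.

By Soul\'e's theorem \cite[theorem 1]{Soule}, see also \cite{Margaux}, each Weyl cone \(\mathcal S_c\) meets every \(G(k[t])\)-orbit exactly once. Let \(\sigma\) be the triangle of \(\mathcal S_{c_*}\) containing \(o\). If \(y\sigma \subseteq \mathcal S_c\) with \(y \in \Gamma\), then \(yo = o\), so \(y = 1\) and \(c = c_*\).

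Let \(C' \leq C_2(X)\) be spanned by the triangles outside \(\Gamma\sigma\). Define
\[H = \{(y,\ell) \in \Gamma \times C_1(X)/\partial C' \mid \partial\ell = yo - o\}, \qquad (y,\ell)(y',\ell') = (yy', \ell + y\ell').\]
For \(f \neq c_*\) and \(y \in U_f\), choose an edge path \(\ell\) in \(\mathcal S_f\) from \(o\) to a vertex fixed by \(y\). Put \(\lambda_f(y) = (y, \ell - y\ell)\). This does not depend on \(\ell\), because every cycle in \(\mathcal S_f\) lies in \(\partial C'\) and the fixed set is connected. Using a common fixed vertex, we see that the \(\lambda_f\) are homomorphisms. They are clearly compatible.

For \(y\) as in (\ref{differ}), take such paths \(\ell\), \(\ell'\) along the two boundary rays of \(\mathcal S_{c_*}\). Join their ends by a path \(\ell''\) in the fixed set of \(y\) in \(\mathcal S_{c_*}\); it avoids \(o\). Then \(\ell + \ell'' - \ell' = \partial\tau\) for a \(2\)-chain \(\tau\) in \(\mathcal S_{c_*}\). The first edge of \(\ell\) lies in only one triangle of this cone, namely \(\sigma\), so \(\sigma\) occurs in \(\tau\) with the coefficient \(\pm 1\). Thus \((1-y)(\ell - \ell') = \partial(1-y)\tau\), and \((1-y)\tau \equiv \pm(\sigma - y\sigma) \not\equiv 0\) modulo \(C'\). This proves (\ref{differ}).

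\textit{Step 3: a homomorphism \(\varphi \colon \oSt(R,I) \to H\).} For \(u \in P_\Sigma\) write \(u = nu_0\), where \(n \in N_\Sigma\) and \(u_0 \in P_\Sigma \cap G(A)\). By step 1, \(\lambda^{u_0}\) is defined. Put
\[\varphi(\up u{\{a\}}) = \lambda^1(n)\, \lambda^{u_0}(a)\, \lambda^1(n)^{-1}.\]
Then (Hom) and (Delta) are immediate. For elements of \(x_\beta(A)\), (Chev) is (\ref{move}). For \(b \in x_\beta(I)\) it follows from \(ub = n\,\up{u_0}b\,u_0\) and \(\lambda^1(\up{u_0}b) = \lambda^{u_0}(b)\). The last equality holds because \(u_0\) fixes a chamber of \(\mathcal A\) for which \(\Sigma\) is positive.

\textit{Step 4: \(\varphi\) does not factor through \(\St(R,I)\).} Suppose that it does. The group \(\St(A)\) acts on \(\St(R,I)\); we denote this action by a dot and regard \(g\) as an element of \(\St(A)\). Let \(U \leq \St(A)\) be generated by the \(x_\beta(A)\) with \(\beta \in \Sigma_0\), so that \(Ug = gU\). Let \(h = ug \in Ug\). For \(n \in N_{\Sigma_{-m}}\) we have \(h \cdot n = \up u{\{\up gn\}}\), whence
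\[\varphi(h \cdot n) = \lambda_{hv_{-m}}(\up hn).\]
The chambers \(h\{v_i, v_{i+1}\}\) with \(-m \leq i \leq -2\) do not contain \(hv_0 = v_0\), so they differ from \(c_*\). In particular,
\[\varphi(h \cdot n) = \lambda_{hv_{1-m}}(\up hn) \quad \text{for } n \in N_{\Sigma_{-m} \cap \Sigma_{1-m}}.\]

Let \(a = x_{\alpha_0}(t)\). By (\ref{weyl}), \(\up qb = an\) for some \(q \in x_{\alpha_1}(A)\) and \(b, n \in N_{\Sigma_{-m} \cap \Sigma_{1-m}}\). We have \(hq \in Ug\) and \(qv_{1-m} = v_{1-m}\). Applying the last formula to \((hq, b)\) and to \((h, n)\), we get \(\varphi(h \cdot a) = \lambda_{hv_{1-m}}(\up ha)\). The root \(\alpha_0\) belongs to \(\Sigma_i\) for \(1-m \leq i \leq -1\), and \(hv_{-1} = gv_{-1}\). Passing along the chambers above, we obtain
\[\varphi(h \cdot a) = \lambda_{gv_{-1}}(\up ha) \quad \text{for all } h \in gU.\]

Finally, let \(r = x_{\alpha_{m-1}}(1)\) and \(y = [r,a] \in N_{\Sigma_0 \cap \Sigma_{-1}}\). Then \(y \neq 1\), because \(\alpha_0\) and \(\alpha_{m-1}\) form a base. Taking \(h = gr\) and \(h = g\), we get \(\varphi(g \cdot y) = \lambda_{gv_{-1}}(\up gy)\). On the other hand, \(g \cdot y = \{\up gy\}\) with \(\up gy \in N_{\Sigma_0}\), so \(\varphi(g \cdot y) = \lambda_{v_0}(\up gy)\). This contradicts (\ref{differ}).
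\end{proof}

The homomorphism \(\varphi\) visibly satisfies the axiom (XMod) of \cite[\S 4]{RelUnit}, and hence also (Conj) by lemma \ref{conj}. So the whole conjugacy calculus of that paper is insufficient in rank \(2\).

The example also shows that strongness cannot be dropped for \(\ell = 3\) in theorem \ref{examples}(2). Take the ring \(\mathrm M(3, \mathbb Z[t]) \times \mathrm M(3, \mathbb Z[t])^{\mathrm{op}}\) with the exchange involution and the maximal odd form parameter, and the ideal generated by \(t\). Put \(e_i = (e_{ii}, 0)\) and \(e_{-i} = (0, e_{ii})\) for \(i = 1, 2, 3\). Then \(e_i\) lies in the ideal generated by \(e_k + e_{-k}\) for all \(i\), \(k\). The non-trivial root subgroups are exactly those of \(\mathrm{SL}(3, \mathbb Z[t])\), so \(\theta\) is not injective by theorem \ref{rank2}(2).

\end{document}
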